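# Character sheaves as a categorical centre: a short proof

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraic closure $\mathbf k$ of a finite field, and let $\mathbf c$ be a two-sided cell of its monodromic Hecke algebra. Two semisimple categories are attached to $\mathbf c$. One is the category $\mathcal A$ of direct sums of character sheaves with cell $\mathbf c$. The other is a category $\mathcal C$ of monodromic perverse sheaves, which is monoidal under truncated convolution. Lusztig proved in [L5, 6.13, 6.16] that truncated restriction is a monoidal equivalence from $\mathcal A$ to the categorical centre of $\mathcal C$. He had treated the unipotent case in [L4], after Bezrukavnikov, Finkelberg and Ostrik [BFO] had obtained a result of this kind in characteristic zero by means of Harish-Chandra bimodules. Centres of untruncated Hecke categories are computed in [BN] and [BITV]. Reeves [R] has recently given a new approach to the parallel problem for unipotent representations of split finite reductive groups.

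The proof in [L5] draws on the multiplicity formulas and orthogonality relations for character sheaves, on a form of cleanness, on special representations, and on the structure theory of fusion categories. It also uses a result of [L1] that is checked case by case.

We give a proof which needs none of these. It applies to Lusztig's functor, for every $G$, every positive characteristic and every monodromy.

**0.2. Notation.** Fix a prime $l$ invertible in $\mathbf k$. For a variety $Y$, $D(Y)$ is the bounded constructible derived category of $\bar{\mathbf Q}_l$-sheaves. Perverse cohomology is written $M^j$, and $\tau_{\le0}$ is perverse truncation. A *constituent* of $M$ (in degree $j$) is a composition factor of $M^j$. Put $M\langle j\rangle=M[j](j/2)$. If $\phi$ is smooth and surjective with connected fibres of dimension $d$, put $\phi^\dagger=\phi^*\langle d\rangle$. This functor is t-exact, is fully faithful on perverse sheaves, and preserves simplicity and weights.

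Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$, and let $W$ be the Weyl group. Put $\nu=\dim U$, $\rho=\dim T$ and $b=\nu+\rho$. Define $m,m':G\times G\to G$ by $m(g,h)=gh$ and $m'(g,h)=hg$. Convolution on $D(G)$ is $M*N=m_!(M\boxtimes N)$, and its unit is the skyscraper sheaf $\delta$ at $1$. A shift inside a convolution product is read as an extra factor $\delta\langle j\rangle$; this fixes all signs.

Weights refer to a finite field large enough that each of the finitely many simple perverse sheaves below has a pure structure of weight $0$. Hom spaces are taken over $\mathbf k$.

Besides the formalism of equivariant sheaves and of monoidal categories, we quote the following.

(a) From [BBD, §4.1, §5]. The operations $\phi^*,\phi_!,\otimes$ do not raise weights. A mixed complex $M$ has weights $\le0$ if and only if each $M^j$ has weights $\le j$. A mixed perverse sheaf has a weight filtration $W_\bullet$, and the functors $\mathrm{gr}_j$ are exact. Over $\mathbf k$, a pure complex is a direct sum of shifted simple perverse sheaves. Projective direct images of pure perverse sheaves are pure and satisfy the relative hard Lefschetz theorem. If $\phi$ is affine, then $\phi_!$ is left t-exact (Artin's theorem).

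(b) The Springer sheaf on $G$ has $\delta$ as a direct summand [BM].

(c) The two properties of cells stated in 3.2.

**0.3.** Character sheaves are defined by means of an adjoint pair of functors $\zeta:D(G)\to D(Z)$ and $\chi:D(Z)\to D(G)$. These commute not only with conjugation, but with left and right translation separately. We therefore apply them also to the Hecke category, viewed inside $D(G)$. There $\chi$ becomes the multiplication and $\zeta$ becomes a comultiplication.

A single statement, Proposition 2.5, shows that the adjunction survives truncation, and we use it twice. For the Hecke category it produces the right adjoint of the forgetful functor from the centre of $\mathcal C$ (Section 3). For character sheaves it shows that truncated induction is right adjoint to truncated restriction (Section 4). A base change identifies the two right adjoints, and the theorem follows formally (Section 5). No central structure has to be computed.

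Several ingredients come from earlier work. The functors, their truncations, and the plan of comparing truncated induction with an adjoint of the forgetful functor are Lusztig's, and 1.2(b) is a form of [L4, 1.12]. The use of the Springer sheaf in 2.4 is due to Ginzburg [Gi] and Mirković–Vilonen [MV]. That an adjoint of the multiplication should be a bimodule functor is the idea of semi-rigidity in [BN], and two-sided convolution is used to study the centre in [BITV]. Elias and Williamson [EW] used hard Lefschetz to pass from lowest to highest cohomology in an adjunction, in their proof of rigidity for cell categories of Soergel bimodules. In characteristic zero, exactness results of the kind in 4.4(b) are in [BFO].

## Contents

1. Truncation.
2. Restriction and induction.
3. The monoidal category $\mathcal C$ and its centre.
4. Truncated restriction of character sheaves.
5. The main results.

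## 1. Truncation

**1.1.** A *frame* on a variety $Y$ is a finite set of non-isomorphic simple perverse sheaves on $Y$, some of which are declared *negligible*. It determines three full subcategories of $D(Y)$:

- $\mathcal D$, the complexes whose constituents belong to the frame;
- $\mathcal N$, the complexes whose constituents are negligible (these complexes are also called negligible);
- $\mathcal S$, the direct sums of non-negligible members of the frame.

An *essential degree* of $M\in\mathcal D$ is an integer $j$ such that $M^j\notin\mathcal N$. Let $\bar{\mathcal D}=\mathcal D/\mathcal N$.

(a) *The perverse t-structure descends to $\bar{\mathcal D}$. Its heart is the Serre quotient of the perverse sheaves in $\mathcal D$ by those in $\mathcal N$.*

Indeed, a morphism $M\to N$ in $\bar{\mathcal D}$ is represented by a diagram $M\leftarrow M'\to N$ whose first arrow has negligible cone. If $M$ lies in degrees $\le0$, we may replace $M'$ by $\tau_{\le0}M'$. The second arrow is then zero if $N$ lies in degrees $\ge1$, and both arrows factor through $M'^0$ if $M,N$ are perverse. This gives (a).

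In particular, the heart has finite length, and $\mathcal S$ is the category of its semisimple objects.

**1.2.** Call a mixed complex $M\in\mathcal D$ *good* if its weights and its essential degrees are $\le0$. Its *truncation* $\underline M\in\mathcal S$ is the sum of the non-negligible isotypic components of $\mathrm{gr}_0(M^0)$. There are natural morphisms
$$M\longleftarrow\tau_{\le0}M\longrightarrow\underline M.\tag{a}$$
They define a morphism $p_M:M\to\underline M$ in $\bar{\mathcal D}$. If $M$ is equivariant for a connected group, so are the morphisms (a).

All functors that we truncate are composed of inverse images, direct images with compact support, shifts $\langle j\rangle$, and tensor products with complexes of weights $\le0$. So they do not raise weights. Given two frames, call such a functor $\Psi$ *admissible* if it takes $\mathcal D_1$ to $\mathcal D_2$, takes $\mathcal N_1$ to $\mathcal N_2$, and takes each non-negligible member of the first frame to a good complex.

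In that case define $\underline\Psi:\mathcal S_1\to\mathcal S_2$ by $\underline\Psi L=\underline{\Psi L}$, using any pure structure of weight $0$ on $L$. The evaluation map $\operatorname{Hom}(L,L')\otimes L\to L'$ is a morphism of pure objects of weight $0$. Hence $\underline\Psi$ is functorial for all morphisms over $\mathbf k$, and is independent of the pure structures.

(b) *If $\Psi$ is admissible and $M$ is good, then $\Psi M$ is good, and the morphisms (a) induce an isomorphism $\underline{\Psi M}\cong\underline\Psi(\underline M)$.*

The functor $\Psi:\bar{\mathcal D}_1\to\bar{\mathcal D}_2$ is right t-exact, so $\Psi M$ is good. Modulo negligible objects, $(\Psi M)^0=(\Psi(M^0))^0$, and the sequence
$$(\Psi(W_{-1}M^0))^0\to(\Psi(M^0))^0\to(\Psi\underline M)^0\to0$$
is exact. Its first term has weights $\le-1$. Taking $\mathrm{gr}_0$ proves (b).

Both sides of (b), as functors of $M$, invert the morphisms (a). So (b) is the only natural isomorphism between them which is the identity for $M=\underline M$. Consequently the identifications $\underline{\Psi'\Psi}=\underline{\Psi'}\;\underline\Psi$ are associative and compatible with morphisms of functors.

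The same applies, one variable at a time, to functors of several variables. Here admissibility means that the value lies in $\mathcal D$, is negligible if one argument is, and is good on non-negligible members of the frames. Thus truncation preserves commutative diagrams of admissible functors. It therefore carries associative products, bimodules, bimodule functors, bimodule morphisms and central structures to structures of the same kind.

## 2. Restriction and induction

**2.1.** Let $V$ be the quotient of $G\times G$ by the action $(g,h)\mapsto(gx^{-1},xh)$ of $x\in B$. Let $Z$ be the quotient of $G/U\times U\backslash G$ by the same action of $T$. We have maps
$$G\times G\xrightarrow{\ \sigma\ }V\xrightarrow{\ f\ }Z,\qquad r=f\sigma,\qquad \pi:V\to G,\qquad \pi\sigma=m.$$
The map $f$ is smooth with fibres isomorphic to $U$. The isomorphism $V\cong G/B\times G$ given by $(g,h)\mapsto(gB,gh)$ turns $\pi$ into the second projection. Hence
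$$\zeta=f_!\pi^*\langle\nu\rangle\quad\text{is left adjoint to}\quad\chi=\pi_!f^*\langle\nu\rangle .$$
By base change,
$$r^\dagger\zeta M=\mathrm{pr}_!\,\alpha^*M\langle2\nu+b\rangle,\tag{a}$$
where $\mathrm{pr}$ and $\alpha$ send $(g,u,h)\in G\times U\times G$ to $(g,h)$ and $guh$.

**2.2.** For $S\in D(Z)$ put
$$\tilde\chi S=m_!r^\dagger S\langle b\rangle=\pi_!\bigl(f^\dagger S\otimes\sigma_!\bar{\mathbf Q}_l\langle2b\rangle\bigr).$$
Since $\sigma$ is a principal bundle for the connected group $B$, the cohomology sheaves of $\sigma_!\bar{\mathbf Q}_l$ are constant. So $\tilde\chi S$ is a successive extension of the complexes $\chi S\otimes H_s(B)[s]$, for $s=\rho,\dots,0$. The spaces $H_\rho(B)$ and $H_0(B)$ are lines, and the last quotient is a map $\tilde\chi S\to\chi S$. The long exact sequences give the following.

(a) *Let $\Psi:D(G)\to D(Y)$ be a triangulated functor. Then $\Psi\tilde\chi S$ and $\Psi\chi S$ have the same constituents. If a constituent has lowest degree $x$ and highest degree $y$ in $\Psi\chi S$, then it has lowest degree $x-\rho$ and highest degree $y$ in $\Psi\tilde\chi S$.*

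(b) *If $S$ has weights $\le0$ and $\chi S\langle j\rangle$ is good for some frame, then $\tilde\chi S\langle j\rangle$ is good and has the same truncation.*

**2.3.** If a variety $Y$ has commuting left and right actions of $G$, convolution makes $D(Y)$ a $D(G)$-bimodule. Consider functors composed of $\phi^*$ and $\phi_!$, for maps $\phi$ equivariant for both actions, and of tensor products with equivariant complexes. By base change and the projection formula, these are bimodule functors, given by equivariant kernels. Morphisms of equivariant kernels give morphisms of bimodule functors.

We let $G$ act on $G\times G$, $V$ and $Z$ by left translation of the first coordinate and right translation of the second. Then $\zeta,\chi,r^\dagger$ are functors of this type.

A conjugation-equivariant complex $K$ on $G$ has a commutativity isomorphism $K*M\cong M*K$, which makes $K*-$ a bimodule functor. The quotient stack of $G\times G$ by simultaneous left and simultaneous right translation is the quotient stack of $G$ by conjugation. Hence:

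(a) *A functor $\Psi:D(G)\to D(G)$ of the above type is isomorphic, as a bimodule functor, to $K*-$, where $K=\Psi(\delta)$ with its induced conjugation-equivariant structure.*

We also need a formal fact.

(b) *Let $\Psi$ be left adjoint to $\Psi'$, both being bimodule functors. The unit is a bimodule morphism if and only if the counit is.*

Suppose that the unit $u$ is a bimodule morphism, and let $\epsilon$ be the counit. Write the left action as juxtaposition. We must compare $\epsilon_{MS}$ with $M\epsilon_S$, as maps $\Psi\Psi'(MS)\to MS$. The adjoint of the first is the identity of $\Psi'(MS)$. The adjoint of the second is $M(\Psi'\epsilon_S\circ u_{\Psi'S})$, which is also the identity. The right action is treated in the same way, and the converse is dual. This proves (b).

The unit of $(\pi^*,\pi_!)$ and the counit of $(f_!,f^*\langle2\nu\rangle)$ are tensor products with the equivariant morphisms $\bar{\mathbf Q}_l\to\pi_!\bar{\mathbf Q}_l$ and $f_!\bar{\mathbf Q}_l\langle2\nu\rangle\to\bar{\mathbf Q}_l$. By (b), the unit $\mathrm{id}\to\chi\zeta$ is therefore a bimodule morphism.

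Choose a $G$-equivariant ample line bundle on $G/B$. Its inverse image on $V$ is $\pi$-ample and equivariant for both actions. Its first Chern class gives a bimodule morphism $\eta:\chi\to\chi\langle2\rangle$. For an integer $a\ge0$ put $\zeta_a=\zeta\langle a\rangle$ and $\chi_a=\chi\langle a\rangle$. We have shown:

(c) *The composite $\theta:\mathrm{id}\to\chi\zeta\xrightarrow{\eta^a}\chi_a\zeta_a$ is a bimodule morphism.*

**2.4.** The complex $f^*\zeta\delta$ is $\bar{\mathbf Q}_l\langle\nu\rangle$ on the subvariety $hg\in U$ of $V$. This subvariety is the Springer resolution, so $\chi\zeta\delta$ is the Springer sheaf. As $\chi\zeta M=(\chi\zeta\delta)*M$, we deduce from 0.2(b):

(a) *Every $M\in D(G)$ is a direct summand of $\chi\zeta M$.*

**Proposition 2.5.** *Suppose given frames on $G$ and $Z$ such that $\zeta$ and $\chi$ preserve the categories $\mathcal D$ and $\mathcal N$, and such that $\chi_a$ is admissible. Then:*

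(a) *$\zeta_a$ is admissible;*

(b) *$\underline{\zeta_a}$ is left adjoint to $\underline{\chi_a}$, and the unit is the truncation $\underline\theta$ of $\theta$;*

(c) *if $A\in\mathcal S_G$ and $0$ is an essential degree of $\zeta_aA$, then $\underline{\zeta_a}A\ne0$.*

The adjunction of $\zeta$ and $\chi$ passes to the categories $\bar{\mathcal D}$, since its unit and counit do. We work in these categories.

Let $S\in\mathcal S_Z$. The perverse sheaf $f^\dagger S$ is pure, so $\chi S$ is pure and $\eta^j:(\chi S)^{-j}\to(\chi S)^j(j)$ is an isomorphism for $j\ge0$. The essential degrees of $\chi S$ are $\le a$ by assumption, so they are also $\ge-a$. Thus $\chi\langle-a\rangle$ is left t-exact, and its left adjoint $\zeta_a$ is right t-exact. This proves (a).

Let $A\in\mathcal S_G$ and put $P=(\zeta_aA)^0$. We have isomorphisms
$$\begin{aligned}\operatorname{Hom}(P,S)&=\operatorname{Hom}(\zeta_aA,S)=\operatorname{Hom}(A,\chi S\langle-a\rangle)\\&=\operatorname{Hom}\bigl(A,(\chi S\langle-a\rangle)^0\bigr)\xrightarrow[\sim]{\ \eta^a\ }\operatorname{Hom}(A,\underline{\chi_a}S).\end{aligned}\tag{d}$$
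Frobenius preserves $\mathcal D$ and $\mathcal N$, so it acts on these spaces, compatibly with (d). The last space is pure of weight $0$, hence so is the first. On the other hand $\operatorname{Hom}(W_{-1}P,S)$ has weights $\ge1$, because $\operatorname{Hom}(\mathrm{gr}_jP,S)$ has weight $-j$. So every morphism $P\to S$ vanishes on $W_{-1}P$, and
$$\operatorname{Hom}(P,S)=\operatorname{Hom}(\underline{\zeta_a}A,S).$$
If $P$ is nonzero in the heart, it has a simple quotient. This gives (c).

Finally, by the naturality of $\eta$, the map (d) sends $\psi:\underline{\zeta_a}A\to S$ to the map induced in degree $0$ by $\chi_a(\psi\circ p_{\zeta_aA})\circ\theta_A$. By 1.2(b), this is $\underline{\chi_a}(\psi)\circ\underline\theta_A$. This proves (b).

## 3. The monoidal category $\mathcal C$ and its centre

**3.1.** Fix $n\ge1$ invertible in $\mathbf k$. Let $T_n$ be the $n$-torsion subgroup of $T$ and let $\mathfrak s=\operatorname{Hom}(T_n,\bar{\mathbf Q}_l^*)$. Through the covering $t\mapsto t^n$, each $\lambda\in\mathfrak s$ defines a Kummer local system on $T$.

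Let $I=W\times\mathfrak s$. For $i=(w,\lambda)\in I$, choose a representative $\dot w$ of $w$ and pull this local system back to $BwB$ by $u\dot wtu'\mapsto t$. Let $L_i$ be the corresponding simple perverse sheaf on $G$. We call $\lambda$ its *right monodromy* and $w(\lambda)$ its *left monodromy*. Let $I'\subset I$ be the subset on which the two agree.

The connected group $\tilde B=\{(t,x)\in T\times B;\ x\in t^nU\}$ acts on $G$ on either side through $B$, and $L_i$ is equivariant for both actions. Let $E$ be the direct image of $\bar{\mathbf Q}_l$ under $\tilde B\to G$. Then $E*L_i\cong L_i*E\cong L_i\otimes R\Gamma_c(\tilde B)$. Hence:

(a) *A shift of $L_i$ is a direct summand of $E*L_i$ and of $L_i*E$.*

Now let $\tilde B$ act on one side of $G$ and $U$ on the other. The orbits are the sets $BwB$, and the stabilizers have component group $T_n$. So the $L_i$ are all the equivariant simple perverse sheaves. The same count on $G\times G$ gives:

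(b) *Suppose that a complex on $G\times G$ is equivariant, in each coordinate, for $\tilde B$ on one side and $U$ on the other. Then its constituents are of the form $L_i\boxtimes L_j$.*

Call $(i,j)$ *composable* if the right monodromy of $L_i$ is the left monodromy of $L_j$. This is the condition for $L_i\boxtimes L_j$ to be equivariant for the action of $T$ in 2.1. It is therefore the condition for the existence of a simple perverse sheaf $L_{ij}$ on $Z$ with
$$r^\dagger L_{ij}=L_i\boxtimes L_j.$$
If $(i,j)$ is not composable, then $\sigma_!(L_i\boxtimes L_j)=0$, because a nontrivial Kummer local system has no cohomology with compact support. In that case $L_i*L_j=0$.

Similarly, $i\in I'$ is the condition for the existence of a simple perverse sheaf $\mathbb L_i$ on $Z$ with
$$r^\dagger\mathbb L_i=m'^\dagger L_i.$$

**3.2.** The constituents of $\chi L_{ij}$ are among the $L_k$, by equivariance. Let $h_{i,j,k}\in\mathbf N[v,v^{-1}]$ have as coefficient of $v^s$ the multiplicity of $L_k$ in $(\chi L_{ij})^s$. Put $h_{i,j,k}=0$ if $(i,j)$ is not composable. These are the structure constants of the monodromic Hecke algebra in its canonical basis; see [L1, Ch. 1], [MS], [LY, §3].

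The preorder $\preceq$ on $I$ is generated by the relations $k\preceq i$ and $k\preceq j$ for $h_{i,j,k}\ne0$. Its equivalence classes are the two-sided cells. From now on $\mathbf c$ is a two-sided cell and $a$ is the value of the $a$-function on it. We use two known properties.

(a) *If $k\in\mathbf c$, then $h_{i,j,k}$ has degree $\le a$ for all $i,j$.*

(b) *Consider the ring with basis $(t_i)_{i\in\mathbf c}$ whose structure constants are the coefficients of $v^a$ in the $h_{i,j,k}$. It has a unit of the form $\sum_{d\in\mathbf D}t_d$, with $\mathbf D\subset\mathbf c\cap I'$.*

For Weyl groups these are in [L2, Ch. 14, 15, 18]. They carry over by [L3, 34.7–34.12]: as an algebra with basis, the monodromic Hecke algebra is a sum of matrix algebras over Hecke algebras of Weyl groups, extended by finite groups acting through diagram automorphisms.

**3.3.** Let $\mathsf H$ be the frame on $G$ formed by the $L_i$ with $i\preceq\mathbf c$, those with $i\notin\mathbf c$ being negligible. Let $\mathcal C$ be its category $\mathcal S$. Put
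$$M\circ N=M*\delta\langle a+b\rangle*N,$$
and use the same formula for the actions of $D(G)$ on a bimodule.

For composable $(i,j)$ we have $L_i\circ L_j=\tilde\chi L_{ij}\langle a\rangle$. So 2.2(a) gives:

(a) *For all $i,j\in I$, the constituents of $L_i\circ L_j$ are of the form $L_k$ with $k\preceq i$ and $k\preceq j$.*

By (a), 2.2(b) and 3.2(a), the product $\circ$ is admissible for $\mathsf H$. Its truncation $\underline\circ$ is an associative product on $\mathcal C$ which satisfies the pentagon identity.

Let $\mathbf 1=\bigoplus_{d\in\mathbf D}L_d$. By 2.2(b) and 3.2(b), $\mathbf 1\,\underline\circ\,L_i\cong L_i\cong L_i\,\underline\circ\,\mathbf 1$ for $i\in\mathbf c$. As $\mathcal C$ is semisimple, multiplication by $\mathbf 1$ on either side is an equivalence, and $\mathbf 1\,\underline\circ\,\mathbf 1\cong\mathbf 1$. These are the conditions which define a unit object [EGNO, 2.1.1]. Thus $\mathcal C$ is a monoidal category.

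(b) *If $M\in\mathcal D_{\mathsf H}$ has lowest essential degree $x$ and highest essential degree $y$, then those of $M\circ\mathbf 1$ are $x-2a-\rho$ and $y$.*

First let $M=L_i$ with $i\in\mathbf c$. By 3.2 and hard Lefschetz, the sum of the $\chi L_{id}$, over $d\in\mathbf D$ with $(i,d)$ composable, has extreme essential degrees $-a$ and $a$. So (b) follows from 2.2(a) in this case.

Consequently $-\circ\mathbf 1$ has amplitude $[-2a-\rho,0]$ on $\bar{\mathcal D}_{\mathsf H}$. On the heart, its lowest cohomology functor is left exact and its highest is right exact. Neither kills a simple object, so neither kills a nonzero object. Applying them to $M^x$ and $M^y$ proves (b).

**3.4.** Let $\mathsf H_2$ be the frame on $Z$ formed by the $L_{ij}$ with $i,j\preceq\mathbf c$, where $L_{ij}$ is negligible unless both $i$ and $j$ are in $\mathbf c$. Let $\mathcal C_2$ be its category $\mathcal S$. We have
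$$L_k\circ(L_i\boxtimes L_j)=(L_k\circ L_i)\boxtimes L_j,\qquad(L_i\boxtimes L_j)\circ L_k=L_i\boxtimes(L_j\circ L_k).\tag{a}$$
So the two actions of $\mathcal D_{\mathsf H}$ on $\mathcal D_{\mathsf H_2}$ are admissible, and $\mathcal C_2$ is a $\mathcal C$-bimodule.

(b) *For $k\in I$, the constituents of $\zeta L_k$ are of the form $L_{ij}$ with $i\preceq k$ and $j\preceq k$.*

By 2.1(a), statement 3.1(b) applies to $r^\dagger\zeta E$. By 3.1(a), a shift of $r^\dagger\zeta L_k$ is a summand of $L_k*r^\dagger\zeta E$. So by (a) and 3.3(a), its constituents are of the form $L_i\boxtimes L_j$ with $i\preceq k$. Using $(r^\dagger\zeta E)*L_k$ instead, we get $j\preceq k$. This proves (b).

By (b) and 3.2, Proposition 2.5 applies to $\mathsf H$ and $\mathsf H_2$. Denote the truncations of $\zeta_a$ and $\chi_a$ for these frames by
$$\Delta:\mathcal C\to\mathcal C_2,\qquad\nabla:\mathcal C_2\to\mathcal C.$$
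From 2.5(b), 2.3(c) and 2.3(b) we obtain:

(c) *$\Delta$ and $\nabla$ are $\mathcal C$-bimodule functors, $\Delta$ is left adjoint to $\nabla$, and the unit and counit are bimodule morphisms.*

Write $\mathbf 1=\bigoplus_\lambda\mathbf 1_\lambda$ according to monodromy. Multiplication by $\mathbf 1_\lambda$ on the left (resp. right) picks out the summand with left (resp. right) monodromy $\lambda$. Define $\mathbf e\in\mathcal C_2$ by $r^\dagger\mathbf e=\bigoplus_\lambda\mathbf 1_\lambda\boxtimes\mathbf 1_\lambda$. By 2.2(b), $\nabla\mathbf e\cong\bigoplus_\lambda\mathbf 1_\lambda\,\underline\circ\,\mathbf 1_\lambda\cong\mathbf 1$.

We write $\operatorname{Hom}_{\rm bi}$ for the space of bimodule morphisms.

(d) *For linear bimodule functors $\Psi,\Psi':\mathcal C_2\to\mathcal C$, evaluation at $\mathbf e$ is a bijection $\operatorname{Hom}_{\rm bi}(\Psi,\Psi')\to\operatorname{Hom}_{\mathcal C}(\Psi\mathbf e,\Psi'\mathbf e)$.*

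Let $\mathcal C\boxtimes\mathcal C$ be the category of direct sums of the $L_i\boxtimes L_j$ with $i,j\in\mathbf c$. By (a), $r^\dagger$ identifies $\mathcal C_2$ with a direct summand of this bimodule; the non-composable pairs span a complement. Extend $\Psi,\Psi'$ by zero on the complement. Then $\Psi(Y\boxtimes Y')=Y\,\underline\circ\,\Psi\mathbf e\,\underline\circ\,Y'$, and likewise for $\Psi'$. A morphism $\phi:\Psi\mathbf e\to\Psi'\mathbf e$ therefore has the unique extension $Y\,\underline\circ\,\phi\,\underline\circ\,Y'$. This proves (d).

**3.5.** Let $\mathcal Z$ be the centre of $\mathcal C$. An object of $\mathcal Z$ is an object $N\in\mathcal C$ with a central structure, that is, isomorphisms $N\,\underline\circ\,Y\cong Y\,\underline\circ\,N$ which are natural and multiplicative in $Y$. Such a structure makes $N\,\underline\circ\,-$ a bimodule functor, and morphisms in $\mathcal Z$ are the same as bimodule morphisms. Since $\underline\circ$ is exact, $\mathcal Z$ is abelian and the forgetful functor to $\mathcal C$ is exact and faithful.

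Let $\mathcal C'\subset\mathcal C$ consist of the direct sums of the $L_i$ with $i\in\mathbf c\cap I'$. For $N\in\mathcal Z$ we have $\mathbf 1_\lambda\,\underline\circ\,N\cong N\,\underline\circ\,\mathbf 1_\lambda$ for all $\lambda$. Hence:

(a) *The underlying object of any $N\in\mathcal Z$ lies in $\mathcal C'$.*

Let $\mu:G^3\to G$ be the multiplication. For $X\in D(G)$ and $S\in D(G\times G)$ put
$$\Gamma'_XS=\mu_!(\mathrm{pr}_{13}^*S\otimes\mathrm{pr}_2^*X)\langle2a+2b\rangle,\qquad\Gamma_X=\Gamma'_X\,r^\dagger:D(Z)\to D(G).$$
These are bimodule functors of the type considered in 2.3, and
$$\Gamma'_X(Y\boxtimes Y')=Y\circ X\circ Y'.\tag{b}$$
For $X\in\mathcal C'$, it follows that $\Gamma_X$ is admissible from $\mathsf H_2$ to $\mathsf H$. Its truncation is a bimodule functor $\underline\Gamma_X:\mathcal C_2\to\mathcal C$, and
$$\underline\Gamma_X\mathbf e\cong\bigoplus_\lambda\mathbf 1_\lambda\,\underline\circ\,X\,\underline\circ\,\mathbf 1_\lambda\cong X.$$

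**Proposition 3.6.** *For $X\in\mathcal C'$ there is a linear isomorphism, natural in $N\in\mathcal Z$,*
$$\operatorname{Hom}_{\rm bi}(N\,\underline\circ\,-,\ \underline\Gamma_X\Delta)\cong\operatorname{Hom}_{\mathcal C}(N,X).$$

By 3.4(c), the unit and counit identify the left side with $\operatorname{Hom}_{\rm bi}(N\,\underline\circ\,\nabla(-),\underline\Gamma_X)$. By 3.4(d), this is $\operatorname{Hom}_{\mathcal C}(N\,\underline\circ\,\nabla\mathbf e,\underline\Gamma_X\mathbf e)$. Since $\nabla\mathbf e\cong\mathbf 1$ and $\underline\Gamma_X\mathbf e\cong X$, the proposition follows.

## 4. Truncated restriction of character sheaves

**4.1.** Let $e\in D(G)$ be $\bar{\mathbf Q}_l\langle2\nu\rangle$ on $U$, extended by zero. If $M$ is $U$-equivariant on both sides, the natural map $\delta\to e$ gives $e*M=M=M*e$. Define
$$F:D(G)\to D(G),\qquad FK=K*e\langle a-\nu\rangle.$$

Let $K$ be conjugation-equivariant. Since $guh$ is conjugate to $hgu$, formula 2.1(a) gives
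$$r^\dagger\zeta_aK=m'^\dagger FK.\tag{a}$$
For $M$ as above, in particular for $M\in\mathcal D_{\mathsf H}$, we have
$$FK\circ M=K\langle2a+\rho\rangle*M\cong M*K\langle2a+\rho\rangle=M\circ FK.\tag{b}$$
This is a central structure on $FK$, natural for equivariant morphisms of $K$.

Let $X$ be a direct sum of objects $L_i$ with $i\in I'$. Let $\mathbb X$ be the corresponding sum of the $\mathbb L_i$, and put $K_X=\tilde\chi\mathbb X\langle a\rangle$. The next statement links Section 3 to character sheaves.

(c) *The complex $K_X$ has a conjugation-equivariant structure for which $\Gamma_X\zeta_a\cong K_X\langle2a+\rho\rangle*-$ as bimodule functors on $D(G)$.*

By 2.3(a) it suffices to compute $\Gamma_X\zeta_a\delta$. By 2.1(a), $r^\dagger\zeta_a\delta$ is $\bar{\mathbf Q}_l\langle2\nu+b+a\rangle$ on $\{(g,ug^{-1});\ g\in G,u\in U\}$. So $\Gamma_X\zeta_a\delta$ is the direct image with compact support of $\bar{\mathbf Q}_l\boxtimes(X*e)\langle3a+3b\rangle$ under $(g,z)\mapsto gzg^{-1}$. We use $X*e=X$ and substitute $z=hg$. This gives
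$$\Gamma_X\zeta_a\delta=m_!m'^*X\langle3a+3b\rangle=\tilde\chi\mathbb X\langle3a+\rho\rangle,$$
and (c) is proved.

**4.2.** The *character sheaves* (for the given $n$) are the constituents of the semisimple complexes $\chi\mathbb L_k$ with $k\in I'$. They are conjugation-equivariant. As $G$ is connected, the equivariant structure on a perverse sheaf is unique, and is respected by all morphisms of equivariant perverse sheaves.

(a) *If $A$ is a constituent of $\chi\mathbb L_k$, then every constituent of $FA$ is an $L_i$ with $i\preceq k$, and every constituent of $\zeta A$ is an $\mathbb L_i$ with $i\preceq k$.*

By 4.1(a), the second assertion follows from the first. A shift of $A$ is a summand of $\chi\mathbb L_k$. So, by 2.2(a) and 4.1(c), it suffices to examine the constituents of $\Gamma'_{L_k}S$, where $S=r^\dagger\zeta e$.

By 3.1(a), a shift of this complex is a summand of $\Gamma'_{E*L_k*E}S=\Gamma'_{L_k}S'$. Here $S'$ is obtained by convolving $S$ with $E$ on the right in the first coordinate and on the left in the second. Statement 3.1(b) applies to $S'$. Now (a) follows from 3.5(b) and 3.3(a).

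(b) *Let $A$ be a character sheaf. Among the cells of those $k$ for which $A$ is a constituent of $\chi\mathbb L_k$, there is a least one, $\mathbf c_A$. Every constituent $L_i$ of $FA$ has $i\preceq\mathbf c_A$, and at least one has $i\in\mathbf c_A$.*

By 2.4(a), $A$ is a constituent of $\chi\mathbb L_i$ for some constituent $\mathbb L_i$ of $\zeta A$. By (a), $i\preceq k$ for every $k$ as in (b). So the cell of $i$ has the required properties.

Let $\mathsf{CS}$ be the frame on $G$ formed by the character sheaves with $\mathbf c_A\preceq\mathbf c$, those with $\mathbf c_A\ne\mathbf c$ being negligible. Let $\mathcal A$ be its category $\mathcal S$. Let $\mathsf H'$ be the frame on $Z$ formed by the $\mathbb L_i$ with $i\in I'$ and $i\preceq\mathbf c$, those with $i\notin\mathbf c$ being negligible. Its category $\mathcal S$ is equivalent to $\mathcal C'$, with $\mathbb X$ corresponding to $X$.

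By (a) and (b), $\zeta$ and $\chi$ preserve the categories $\mathcal D$ and $\mathcal N$ of these two frames. The same holds for $F$, from $\mathsf{CS}$ to $\mathsf H$.

**4.3.** To apply Proposition 2.5 we need a bound on degrees. It comes from Artin's theorem.

(a) *If $\mathbf c_A=\mathbf c$, then $FA$ has an essential degree, and all its essential degrees are $\ge0$.*

The first assertion is part of 4.2(b). Since $m$ is affine, $A*\mathbf 1$ lies in degrees $\ge0$. By 4.1(b), $FA\circ\mathbf 1$ lies in degrees $\ge-2a-\rho$. The second assertion now follows from 3.3(b).

(b) *The functor $\chi_a$ is admissible from $\mathsf H'$ to $\mathsf{CS}$.*

Let $X\in\mathcal C'$, and suppose that $A[-j]$ is a summand of $\chi_a\mathbb X$, with $\mathbf c_A=\mathbf c$. We must show that $j\le0$. By (a) and 3.3(b), $F(\chi_a\mathbb X)\circ\mathbf 1$ has an essential degree $\ge j$. By 2.2(a), so does $FK_X\circ\mathbf 1$. But $FK_X\circ\mathbf 1=\Gamma_X\zeta_a\mathbf 1$ by 4.1(b),(c). This complex is good, because $\zeta_a$ is admissible from $\mathsf H$ to $\mathsf H_2$ and $\Gamma_X$ is admissible from $\mathsf H_2$ to $\mathsf H$. Hence $j\le0$.

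**4.4.** Proposition 2.5 now applies to $\mathsf{CS}$ and $\mathsf H'$. The truncations of $\zeta_a$ and $\chi_a$ for these frames are *truncated restriction* $\underline\zeta$ and *truncated induction* $\underline\chi$.

By 2.5(a) and 4.1(a), $F$ is admissible from $\mathsf{CS}$ to $\mathsf H$, and $\underline FK\in\mathcal C'$ corresponds to $\underline\zeta K$. So 2.5(b) reads
$$\operatorname{Hom}_{\mathcal C}(\underline FK,X)\cong\operatorname{Hom}_{\mathcal A}(K,\underline\chi\mathbb X)\qquad(K\in\mathcal A,\ X\in\mathcal C').\tag{a}$$
The admissibility of $F$ and 4.3(a) give:

(b) *If $\mathbf c_A=\mathbf c$, then the set of essential degrees of $FA$ is $\{0\}$. Thus $F:\bar{\mathcal D}_{\mathsf{CS}}\to\bar{\mathcal D}_{\mathsf H}$ is t-exact and kills no nonzero object.*

By (b) and 2.5(c), $\underline FA\ne0$. Taking $K=A$ and $X=\underline FA$ in (a), we obtain:

(c) *Every simple object $A$ of $\mathcal A$ has $\underline FA\ne0$, and is a summand of $\underline\chi\mathbb X$ for some $X\in\mathcal C'$.*

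## 5. The main results

**5.1.** For $K\in\mathcal A$, the truncation of 4.1(b) is a central structure on $\underline FK$. This defines a functor
$$\Phi:\mathcal A\to\mathcal Z.$$
Let us check that it is the functor of [L5, 6.12], where the Hecke category is placed on $\tilde{\mathcal B}^2=G/U\times G/U$.

A complex $M$ on $G$ which is $U$-equivariant on both sides defines a complex $M^\sharp$ on $\tilde{\mathcal B}^2$: pull back $M\langle\rho\rangle$ by $(x,y)\mapsto x^{-1}y$ and descend. Then $L_{(w,\lambda)}^\sharp$ is Lusztig's $\mathbf L_\lambda^{\dot w}$. His convolution of $M^\sharp$ and $N^\sharp$ is $(M*N)^\sharp\langle2\nu+\rho\rangle$, and he truncates it in degree $a-\nu$. So $(\mathcal C,\underline\circ)$ is his monoidal category $\mathcal C^{\mathbf c}\tilde{\mathcal B}^2$.

The substitution $(g,h)=(y,x^{-1})$ identifies our $V$ and $Z$ with his $\dot Z$ and $Z$. His $\zeta$ and $\chi$ are ours shifted by $\langle-\nu\rangle$, and he truncates them in degree $a+\nu$. So the truncated functors agree, and his $\tilde\epsilon\underline\zeta K$ is $(\underline FK)^\sharp$ by 4.1(a). His central structure [L5, 5.14] identifies both products with the direct image with compact support, along $g$, of $K(g)\otimes M(x^{-1}g^{-1}y)$. On the slice $x=1$ it becomes the commutativity isomorphism used in 4.1(b).

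Finally, [L5, 5.1] defines the cell of $A$ as follows: the graded multiplicity of $A$ in $\chi\mathbb L_k$, as a function of $k$, is up to normalization a combination of characters of Hecke algebra modules belonging to that cell. Such a combination vanishes unless the cell is $\preceq k$. By linear independence of characters, it does not vanish identically on the cell. So this cell is our $\mathbf c_A$, and $\mathcal A$ is his $\mathcal C^{\mathbf c}G$. This comparison serves only to match the two statements.

**Theorem 5.2.** *The functor $\Phi:\mathcal A\to\mathcal Z$ is an equivalence.*

Let $X\in\mathcal C'$. By 4.3(b) and 2.2(b), $K_X$ is good for $\mathsf{CS}$, with truncation $\underline\chi\mathbb X$. The equivariant morphisms 1.2(a) for $K_X$, together with 4.1(b),(c), give morphisms of bimodule functors on $\mathcal D_{\mathsf H}$:
$$\Gamma_X\zeta_a\cong FK_X\circ-\ \longleftarrow\ F(\tau_{\le0}K_X)\circ-\ \longrightarrow\ F(\underline\chi\mathbb X)\circ-.$$
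By 1.2(b), both arrows become isomorphisms after truncation. Thus $\underline\Gamma_X\Delta\cong\Phi(\underline\chi\mathbb X)\,\underline\circ\,-$ as bimodule functors. Proposition 3.6 now gives, naturally in $N\in\mathcal Z$,
$$\operatorname{Hom}_{\mathcal Z}(N,\Phi\underline\chi\mathbb X)\cong\operatorname{Hom}_{\mathcal C}(N,X).\tag{a}$$

The category $\mathcal A$ is semisimple, and by 4.4(c) the functor $\Phi$ kills no simple object. So $\Phi$ is exact and faithful. In particular, for $K\in\mathcal A$ the map
$$\Phi:\operatorname{Hom}_{\mathcal A}(K,\underline\chi\mathbb X)\to\operatorname{Hom}_{\mathcal Z}(\Phi K,\Phi\underline\chi\mathbb X)$$
is injective. By 4.4(a) and (a), both spaces are isomorphic to the finite-dimensional space $\operatorname{Hom}_{\mathcal C}(\underline FK,X)$. So the map is bijective. By 4.4(c), every object of $\mathcal A$ is a summand of some $\underline\chi\mathbb X$. Hence $\Phi$ is fully faithful.

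Let $N\in\mathcal Z$. Its underlying object $X$ lies in $\mathcal C'$ by 3.5(a). Let $\iota:N\to\Phi\underline\chi\mathbb X$ correspond under (a) to the identity of $X$, and let $\kappa$ be the inclusion of its kernel. By naturality, $\iota\kappa=0$ corresponds under (a) to $\kappa$. So $\kappa=0$, and $\iota$ is a monomorphism.

Applying the same argument to the cokernel of $\iota$, we get an exact sequence
$$0\to N\to\Phi K\to\Phi K'$$
with $K,K'\in\mathcal A$. The last map is $\Phi(\phi)$ for some $\phi:K\to K'$, and then $N\cong\Phi(\ker\phi)$. The theorem is proved.

**5.3.** We finish with the monoidal structures. Put $K\star K'=K*\delta\langle2a+\rho\rangle*K'$. For conjugation-equivariant $K$ and $K'$, formula 4.1(b) with $M=FK'$ gives
$$F(K\star K')=FK\circ FK'.\tag{a}$$
This respects associativity. It also respects central structures, since the commutativity isomorphism for $K*K'$ is the composite of those for $K$ and $K'$.

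Let $A,A'$ be character sheaves. By (a), 4.2(b), 3.3(a) and 4.1(a), the constituents of $\zeta(A\star A')$ are of the form $\mathbb L_i$ with $i\preceq\mathbf c_A$ and $i\preceq\mathbf c_{A'}$. By 2.4(a), the constituents of $A\star A'$ are therefore character sheaves whose cells satisfy the same inequalities.

If $A,A'\in\mathcal A$, then by 4.4(b) the essential degrees of $A\star A'$ are those of $FA\circ FA'$, and these are $\le0$. Hence $\star$ is admissible for $\mathsf{CS}$. Its truncation $\underline*$ is the truncated convolution of [L5, 5.20].

Truncating (a) gives isomorphisms $\Phi(K\,\underline*\,K')\cong\Phi K\,\underline\circ\,\Phi K'$ in $\mathcal Z$, compatible with associativity. (In [L5, 5.21] the factors appear in the opposite order; the commutativity isomorphism converts one form into the other.) Since $\Phi$ is an equivalence, the object corresponding to the unit of $\mathcal Z$ is a unit for $\underline*$. We have proved:

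**Theorem 5.4.** *Truncated convolution makes $\mathcal A$ a monoidal category, and $\Phi:\mathcal A\to\mathcal Z$ is a monoidal equivalence.*

**5.5.** The semisimplicity of $\mathcal Z$ is a consequence of Theorem 5.2. The adjunction of [L5, 6.14] follows from 4.4(a) by passing to dual vector spaces. Indeed, in our semisimple categories the trace on multiplicity spaces makes $\operatorname{Hom}(P,Q)$ naturally dual to $\operatorname{Hom}(Q,P)$.

## References

[BBD] A. Beilinson, J. Bernstein and P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BFO] R. Bezrukavnikov, M. Finkelberg and V. Ostrik, *Character D-modules via Drinfeld center of Harish-Chandra bimodules*, Invent. Math. 188 (2012), 589–620.

[BITV] R. Bezrukavnikov, A. Ionov, K. Tolmachov and Y. Varshavsky, *Equivariant derived category of a reductive group as a categorical center*, arXiv:2305.02980.

[BM] W. Borho and R. MacPherson, *Représentations des groupes de Weyl et homologie d'intersection pour les variétés nilpotentes*, C. R. Acad. Sci. Paris 292 (1981).

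[BN] D. Ben-Zvi and D. Nadler, *The character theory of a complex group*, arXiv:0904.1247.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, *Tensor categories*, Amer. Math. Soc., 2015.

[EW] B. Elias and G. Williamson, *Relative hard Lefschetz for Soergel bimodules*, J. Eur. Math. Soc. 23 (2021); arXiv:1607.03271.

[Gi] V. Ginzburg, *Admissible modules on a symmetric space*, Astérisque 173–174 (1989).

[L1] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. of Math. Studies 107, Princeton, 1984.

[L2] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Series 18, Amer. Math. Soc., 2003.

[L3] G. Lusztig, *Character sheaves on disconnected groups, VII*, Represent. Theory 9 (2005); arXiv:math/0412168.

[L4] G. Lusztig, *Truncated convolution of character sheaves*, Bull. Inst. Math. Acad. Sinica (N.S.) 10 (2015), 1–72.

[L5] G. Lusztig, *Non-unipotent character sheaves as a categorical centre*, Bull. Inst. Math. Acad. Sinica (N.S.) 11 (2016), 603–731; cited with the numbering of arXiv:1506.04598.

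[LY] G. Lusztig and Z. Yun, *Endoscopy for Hecke categories, character sheaves and representations*, Forum Math. Pi 8 (2020); arXiv:1904.01176.

[MS] J. G. M. Mars and T. A. Springer, *Character sheaves*, Astérisque 173–174 (1989).

[MV] I. Mirković and K. Vilonen, *Characteristic varieties of character sheaves*, Invent. Math. 93 (1988).

[R] W. Reeves, *Unipotent representations and the categorical trace of Frobenius*, arXiv:2609.39721.
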